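# An Exponential Computational Lower Bound for Smooth Optimal Transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smoothness is known to remove the dimension from the exponent in the cost of estimating optimal transport, with constants that may grow exponentially with the dimension. We prove that this growth is unavoidable, even for adaptive randomized algorithms that can evaluate the densities and all their derivatives. On a cube of side $R$, polynomial in the dimension $d$, estimating $W_2$ to unit accuracy takes $R^{\Omega(d)}$ queries, although the densities are positive, have any prescribed number of derivatives bounded by one, and can be sampled with two evaluations on average. For $W_1$, log-concavity does not help. The distance between the standard Gaussian and a nearly Gaussian log-concave measure, or between two convex bodies, takes $\varepsilon^{-\Omega(d)}$ queries at inverse polynomial accuracy $\varepsilon$. The bounds are unconditional and match exhaustive gridding up to a constant factor in the exponent.

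## 1. Introduction

Optimal transport (OT) compares probability distributions through the geometry of the underlying space, and many of its applications are high-dimensional (Peyré and Cuturi, 2019). Estimating it from samples suffers from the curse of dimensionality. Vacher, Muzellec, Rudi, Bach and Vialard (2021) showed that smoothness improves both the statistical and the computational rate. For densities with $m\ge 3d$ derivatives, their algorithm computes the quadratic cost to accuracy $\varepsilon$ in time $\tilde O(\varepsilon^{-4})$, from samples or from evaluations of the densities. The hidden constant may be exponential in $d$.

There is reason to hope that evaluations remove this constant. Suppose that two densities are bounded by $2$ relative to a known reference measure. Then rejection sampling draws from them, and Monte Carlo estimates their bounded moments and their total variation distance, at a cost independent of $d$. For convex bodies and log-concave densities, sampling and integration take polynomial time (Dyer, Frieze and Kannan, 1991; Lovász and Vempala, 2006). We ask whether Wasserstein distances belong to this list of tractable quantities, and we show that they do not.

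**State of the art.** Statistical rates under smoothness are due to Niles-Weed and Berthet (2022), Hütter and Rigollet (2021) and Manole et al. (2024). Algorithms that exploit smoothness include those of Vacher et al. (2021), Muzellec et al. (2021) and Jacobs and Phillips (2026). In all these works the dimension is treated as a constant. Beigi et al. (2025) ask for transports of small or optimal cost computable in time polynomial in the dimension. For product sources they attain the cost of the Knothe–Rosenblatt map.

The known lower bounds concern other models. Those of Liang (2019) and Niles-Weed and Rigollet (2022) apply to samples only. The #P-hardness result of Taşkesen, Shafieezadeh-Abadeh and Kuhn (2023) concerns exponentially small errors. The diameter of a convex body is hard to approximate (Brieden et al., 2001), but it can be changed by a set of negligible volume, whereas a Wasserstein distance on a bounded domain cannot.

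The closest work to ours is on sublinear algorithms. Behnezhad, Roghani and Rubinstein (2023) proved an exponential lower bound for local computation of approximate maximum matchings. Azarmehr et al. (2025) obtained query lower bounds for the earth mover's distance in an unknown finite metric. In those problems the adversary chooses the geometry. In ours the cost is Euclidean and known, and only the densities are hidden. We know of no earlier superpolynomial lower bound for randomized algorithms that evaluate bounded densities.

**Contributions.** A *query* returns either the values and all derivatives of both densities at a chosen point, or an independent sample from one of the measures. Algorithms are randomized and adaptive, and their computing time is unrestricted. They must succeed with probability $2/3$ on every input of the class considered.

**Theorem 1.** *There are constants $c,C,d_0>0$, depending only on $p$ in the first scenario and absolute in the others, such that the following holds for $d\ge d_0$.*

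1. *(Smooth densities) Let $p>1$, $m\ge1$ and $R\ge (md)^C$. Consider measures on $(0,R)^d$ whose densities, relative to the uniform probability, lie in $[1/R,2]$ and have all partial derivatives of orders $1,\dots,m$ bounded by $1$. Estimating $W_p$ within $1$ requires $R^{cd}$ queries.*

2. *(Log-concave measures) Let $m\ge2$ and $\varepsilon\le (md)^{-Cm}$. Let $\mu$ be the standard Gaussian on $\mathbb R^d$, and consider probability measures $\nu=(1+h)\mu$ with $\sup_x\|\nabla^kh(x)\|_{\rm op}\le 1/d$ for $0\le k\le m$. Estimating $W_1(\mu,\nu)$ within $\varepsilon$ requires $\varepsilon^{-cd/m}$ queries.*

3. *(Convex bodies) Let $\varepsilon\le d^{-C}$. Consider convex bodies that contain $[0,1]^{d-1}\times[0,\frac12]$ and are contained in $[0,1]^{d-1}\times[0,2]$. Estimating $W_1$ between the uniform measures on two such bodies within $\varepsilon$ requires $\varepsilon^{-cd}$ membership queries or samples.*

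The first class satisfies the assumptions of Vacher et al. (2021). With $p=2$, $m=3d$ and $R=d^{O(1)}$, any cost bound of the form $C_d\,\varepsilon^{-4}$ on this class must have $C_d\ge d^{\Omega(d)}$. In the second class, $\nu=e^{-V}$ with $\|\nabla^2V-I\|_{\rm op}\le 2/d$. So $W_1$ is intractable for log-concave measures whose condition number tends to one. The third scenario shows that the polynomial-time algorithms for volume have no counterpart for the earth mover's distance.

All three bounds are optimal up to the value of $c$. Querying a grid, with Taylor interpolation in the second scenario, determines the measures accurately enough with $R^{O(d)}$, $\varepsilon^{-O(d/m)}$ and $\varepsilon^{-O(d)}$ queries respectively.

The theorem has two limits. For $p>1$, the lower bound on the densities is inverse polynomial rather than constant, and we make no claim about log-concave measures. Also, the constants $c$ and $C$ are far from optimized.

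## 2. Sketch of the result and derivation of the hard instances

For a cost $|x-y|^p$, we write $W_p^p(\mu,\nu)=\inf \mathbb E|X-Y|^p$, the infimum being over couplings of $\mu$ and $\nu$. We construct two random inputs, a *near* world and a *far* world. Their transport costs differ, but they cannot be told apart with few queries.

**Preliminary step: from networks to densities.** Cut space into $K^d$ cells, separated by thin walls where the densities almost vanish. For $p>1$, a very small mass crosses the interior of a cell almost for free, since it can be relayed in many short steps. Crossing a wall costs the $p$-th power of its width per unit of mass. By choosing the widths, we reproduce a minimum-cost flow problem on the grid (Section 4).

**The main step: hiding a connection.** We plant two chains of $L$ levels in a random graph, one starting at the sources and one at the sinks. Their far ends are joined in the near world only. Only the lowest level is visible. Edges between consecutive levels are rare compared with edges inside a level. A small set of *decoy* vertices is adjacent to both chains. Decoys are too few to carry much flow, but they erase the information gathered along a path, and recognizing a decoy is as hard as recognizing the level it belongs to.

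This arrangement of levels and decoys is due to Behnezhad, Roghani and Rubinstein (2023), who call such vertices delusive. In our setting, absent edges are visible too and carry information. We therefore give a different analysis, which compares the likelihoods of every observation on a forest (Section 5).

**Drawing the graph in Euclidean space.** The edges of the graph become disjoint wires in the grid, and an algorithm may inspect a wire anywhere along its length. We generate the wires by two-round Feistel permutations (see Luby and Rackoff, 1988). Inspecting a cell then reveals at most one edge, and finding a cycle is exponentially hard (Section 6).

**Passing to $W_1$.** Shifting one measure by $1/2$ in an extra coordinate turns the cost into $\sqrt{1/4+|x-y|^2}\approx \frac12+|x-y|^2$. Since $W_1$ depends only on the difference of the measures, and homogeneously, that difference can be scaled down and added to a Gaussian.

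### 2.1 Theoretical guarantees

Let $\gamma$ be either the uniform probability on $(0,1)^d$ or the standard Gaussian on $\mathbb R^d$.

**Assumption 1** (regularity at scale $1/B$). *The probability measures $\mu=f\gamma$ and $\nu=g\gamma$ satisfy $1/B\le f,g\le2$, and $|\partial^\alpha f|,|\partial^\alpha g|\le (B|\alpha|^2)^{|\alpha|}$ for every multi-index $\alpha\ne0$.*

**Theorem 2.** *Let $p>1$. There are $C,d_0$, depending only on $p$, such that the following holds for all integers $K\ge d\ge d_0$ and both choices of $\gamma$. There are two distributions, near and far, on pairs satisfying Assumption 1 with $B=K^C$, and numbers $\theta>\kappa\ge K^{-C}$ with $\theta+\kappa\le\min(1,\kappa K^3/4)$, such that:*

*(a) in the near world, $W_p^p(\mu,\nu)\le\theta-\kappa$ with probability at least $0.99$;*

*(b) in the far world, with probability at least $0.99$, every coupling satisfies $\mathbb E\min(|X-Y|,K^{-3})^p\ge\theta+\kappa$;*

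*(c) for every test that evaluates $f$, $g$ and their derivatives at no more than $K^{d/15}$ points, the acceptance probabilities in the two worlds differ by at most $0.01$.*

Theorem 2 is proved in Appendix A. Appendix B derives Theorem 1 from it, together with the following consequence for transport maps.

**Corollary 3.** *In the first scenario of Theorem 1, let $p=2$ and let $T$ be the optimal map. A procedure that receives $X\sim\mu$ and returns $Y$ with $\mathbb E|Y-T(X)|^2\le1/4$ needs $R^{cd/2}$ queries.*

## 3. Notations and background

Fix $p>1$. Let $r$ be the integer in $[12p+55,12p+57)$ for which $d-r$ is odd, and write $d=2n+r+1$. We take $d_0$ large in terms of $p$, so that $n\ge\max(3r,d/3)$ and all inequalities valid for large $K$ hold. Set
$$w=K^{-3},\qquad \eta=K^{-r-4},\qquad L=\lceil n\log_2K\rceil,\qquad \Lambda=100L\le K^3 .$$

The *grid* is $\{0,\dots,K-1\}^d$ with nearest-neighbor edges. A *network* consists of supplies $s_z\in[-2,2]$ with $\sum_zs_z=0$ and edge lengths $\ell_e\in\{0,\frac12,1\}$. A *flow* assigns $\xi_e\in[0,K^r]$ to each oriented edge, and $\operatorname{div}\xi$ is outflow minus inflow. A *potential* is a function $u$ with values in $[-\frac12,\frac12]$ such that $|u_z-u_{z'}|\le\ell_{zz'}$ on every edge. Define
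$$\mathrm{Upper}=K^{-d}\min_\xi\Big(\sum_e\ell_e\xi_e+K^{6p}\sum_z|s_z-\operatorname{div}\xi(z)|\Big),\qquad \mathrm{Lower}=K^{-d}\max_u\sum_zs_zu_z .$$

We use three standard facts.

- By Kantorovich–Rubinstein duality, $W_1(\mu,\nu)$ is a norm of $\mu-\nu$.
- There is a smooth probability density $\vartheta$ supported in $[-\frac12,\frac12]$ with $\|\vartheta^{(k)}\|_\infty\le (Ck^2)^k$ for all $k\ge1$. The usual exponential bump is an example.
- Let $(X,Y)$ be the optimal quadratic coupling of densities $\rho_0,\rho_1$, and let $\rho_t$ be the density of $X_t=(1-t)X+tY$. Then $\rho_t(X_t)\le\rho_0(X)^{1-t}\rho_1(Y)^t$ almost surely (McCann, 1997). Since $\gamma$ is log-concave, a bound $\rho_0,\rho_1\le A\gamma$ therefore implies $\rho_t\le A\gamma$.

## 4. Representation of a network by smooth densities

Write $\gamma=\varphi^{\otimes d}$. Cut the real line at the $K-1$ quantiles of $\varphi$ that divide it into intervals of mass $1/K$. Each interval has length at least $1/K$. We have $\varphi\le1$ everywhere, and $\varphi\ge1/(2K)$ within distance $2w$ of a cut point. Products of these intervals are cells $Q_z$ indexed by the grid, and the faces of $Q_z$ correspond to the grid edges at $z$. Let $\gamma_z$ be $\gamma$ conditioned on $Q_z$.

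**Theorem 4.** *There are $C=C(p)$ and $J\in[K^{-C},1]$ such that every network defines a pair $(\mu,\nu)$ with the following properties. It satisfies Assumption 1 with $B=K^C$. The restrictions of $f,g$ to $Q_z$ depend only on $s_z$ and the lengths of the edges at $z$. Finally,*
$$W_p^p(\mu,\nu)\le Jw^p(\mathrm{Upper}+\eta),\qquad \mathbb E\min(|X-Y|,w)^p\ge Jw^p(\mathrm{Lower}-\eta)$$
*for every coupling $(X,Y)$ of $\mu$ and $\nu$.*

**Proof.** Choose $\tau\le w/10$ and an integer $k$, with $1/\tau$ and $k$ powers of $K$ whose exponents depend only on $p$, such that
$$5p\tau+2k^{1-p}K^{3p}\le \frac{w^p\eta}{2K^{r+1}}. \tag{1}$$
This is possible because $p>1$. Put $J=\tau/(20dK^r(k+1))$ and $\zeta=J\eta/2$.

*Construction.* The *core* of $Q_z$ is the box of points at distance at least $2w$ from all its faces. For an edge $e$ at $z$, let $h_e=\frac12w\ell_e^{1/p}+2\tau$. The *arm* of $e$ in $Q_z$ is the box of points at distance at least $h_e$ from the face $e$ and at least $2w$ from the other faces. Each arm contains the core. Let $S_z$ be the union of the arms.

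We mollify with the product of $d$ copies of $\vartheta(\cdot/\tau)/\tau$. Mollifying the indicator of the $\tau/2$-neighborhood of $S_z$, in the supremum norm, gives a function equal to $1$ on $S_z$ and supported within supremum distance $\tau$ of it. Normalize it to a probability density $\chi_z$ relative to $\gamma_z$. Likewise, mollify the indicator of the points of $Q_z$ at distance at least $3w$ from all faces, and normalize it to a density $\psi_z$ supported in the core.

The points at distance at least $4w$ from all faces have $\gamma_z$-mass at least $1-8wKd\ge0.9$. Hence $\chi_z,\psi_z\le 10/9$, and $\chi_z\ge1$ on $S_z$. Define
$$f=\zeta+(1-\zeta)\sum_z\chi_z,\qquad g=f-J\sum_zs_z\psi_z .$$
Both are probability densities relative to $\gamma$, with values in $[\zeta,2]$, and $f\ge1$ on each $S_z$. The derivative bounds follow by differentiating the mollifier, and locality is immediate. With $\Psi_z=\psi_z\gamma_z$,
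$$\mu-\nu=JK^{-d}\sum_zs_z\Psi_z. \tag{2}$$

*Lower bound.* Let $x\in\operatorname{supp}\chi_z$ and $y\in\operatorname{supp}\chi_{z'}$ with $z\ne z'$. If $z,z'$ are joined by an edge $e$, then $|x-y|\ge2(h_e-\tau)\ge w\ell_e^{1/p}$. Otherwise $|x-y|\ge w$. Indeed, either a whole interval separates the two cells in some coordinate, or they differ in two coordinates, and $x$ is within distance $w$ of at most one face.

Given a potential $u$, let $U=u_z$ on $Q_z$. Then $U(x)-U(y)\le\min(|x-y|/w,1)^p$ on the union of the supports, and $U(x)-U(y)\le1$ everywhere. The complement of that union has mass at most $\zeta$ under each of $\mu,\nu$. By (2), every coupling satisfies
$$JK^{-d}\sum_zs_zu_z=\mathbb E[U(X)-U(Y)]\le w^{-p}\,\mathbb E\min(|X-Y|,w)^p+2\zeta .$$

*Upper bound.* Let $e=zz'$ have direction $i$. Define a probability measure $\Theta_{z,e}$ on the arm of $e$ in $Q_z$ as follows. Its $i$-th coordinate is uniform at distances $[h_e,h_e+\tau]$ from the face. Its other coordinates are independent of that one and distributed as under $\gamma$ conditioned on the core. Then $\Theta_{z,e}\le(3/\tau)\gamma_z$, and $\Theta_{z',e}$ is the translate of $\Theta_{z,e}$ by the distance $w\ell_e^{1/p}+5\tau$.

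Under any of the measures $\Psi_z$ or $\Theta_{z,e}$, each coordinate has $L^p$ norm $O_p(K)$. Thus any coupling of two of them costs at most $K^{3p}$.

Move $\Psi_z$ to $\Theta_{z,e}$ in $k$ equal steps along the displacement interpolation. Translate the result to $\Theta_{z',e}$, and move it to $\Psi_{z'}$ in $k$ more steps. Let $\Pi_e$ be the sum of these $2k+1$ couplings. Its first marginal minus its second is $\Psi_z-\Psi_{z'}$, and its cost is at most
$$(w\ell_e^{1/p}+5\tau)^p+2k^{1-p}K^{3p}\le w^p\ell_e+\frac{w^p\eta}{2K^{r+1}}$$
by (1). The arms are convex. By McCann's inequality, each intermediate measure is supported in its arm and bounded by $(3/\tau)\gamma_z$ or $(3/\tau)\gamma_{z'}$.

Given a flow $\xi$, let $\Pi_0$ couple the positive and negative parts of $\sum_z(s_z-\operatorname{div}\xi(z))\Psi_z$, which have equal mass. Set
$$\Pi=JK^{-d}\Big(\Pi_0+\sum_e\xi_e\Pi_e\Big).$$
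By (2), the difference of the marginals of $\Pi$ is $\mu-\nu$. The first marginal is supported in $\bigcup_z S_z$. At most $4d$ oriented edges touch a cell, so its density relative to $\gamma$ is at most
$$J\big(12dK^r(k+1)/\tau+8dK^r\big)\le1 .$$
It is therefore dominated by $\mu$. Leaving the rest of $\mu$ in place completes $\Pi$ to a coupling of $\mu$ and $\nu$ with the same cost. There are at most $2K^{d+1}$ oriented edges, and $K^{3p}=w^pK^{6p}$. Minimizing over $\xi$ gives the claim. ∎

## 5. Hiding a connection from small forests

Set $\rho=1/\Lambda$ and $\beta=\Lambda^{-13}$. There are *regular* types $i^+,i^-$ for $0\le i\le L$, of weight $\omega=1$, and *decoy* types $i^\circ$ for $0\le i<L$, of weight $\omega=\rho$. We call $i$ the level. Let $\Sigma_i$ be the set of types of level at least $i$, and let $\Omega_i\in[2,5L]$ be its total weight. Define
$$D_0=\tfrac12,\qquad c_i=D_i/\Omega_i,\qquad D_{i+1}=D_i-\rho c_i .$$
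Then $D_i\in[\frac13,\frac12]$ and $c_i\in[1/\Lambda,\frac14]$.

We define symmetric matrices $A_i$ on $\Sigma_i$ by downward induction. In the order $(L^+,L^-)$,
$$A_L^{\rm far}=\begin{pmatrix}D_L&0\\0&D_L\end{pmatrix},\qquad A_L^{\rm near}=\begin{pmatrix}D_L-\beta&\beta\\ \beta&D_L-\beta\end{pmatrix}.$$
For $i<L$, in either world and for each sign:

- $A_i(i^\circ,\sigma)=c_i$ for every $\sigma\in\Sigma_i$;
- $A_i(i^\pm,i^\pm)=D_{i+1}-\beta$ and $A_i(i^\pm,(i+1)^\pm)=\beta$;
- on $\Sigma_{i+1}\times\Sigma_{i+1}$, $A_i$ equals $A_{i+1}$, except that the diagonal entries at $(i+1)^\pm$ are decreased by $\beta$;
- all other entries are zero.

The entries lie in $[0,1]$, and induction gives
$$\sum_{\sigma'\in\Sigma_i}\omega(\sigma')A_i(\sigma,\sigma')=D_i\qquad\text{for all }\sigma\in\Sigma_i. \tag{3}$$

In the *planted model* on a multigraph, vertices receive independent types with law $\omega/\Omega_0$. Given the types, each edge is independently *present* with probability given by $A_0$, and *absent* otherwise. This is its *status*. The *label* of a vertex is its type if that type is $0^+$ or $0^-$, and is blank otherwise.

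**Theorem 5.** *Let $F$ be a forest with $|F|$ vertices. Every assignment $\mathcal O$ of labels and statuses on $F$ satisfies*
$$\mathbb P_{\rm near}(\mathcal O)\ge\big(1-\Lambda^6|F|\,2^{-L}\big)\,\mathbb P_{\rm far}(\mathcal O).$$

**Proof.** We eliminate the levels one at a time, and show that the relevant part of the forest shrinks by half on average at each step.

*Step 0. Systems and pruning.* A *system of level $i$* consists of a forest $F$ with edge statuses, a set $P$ of *pinned* vertices, and functions $f_v:\Sigma_i\to[0,\infty)$. Each $f_v$ is constant on $\Sigma_i\setminus\{i^+,i^-\}$, and $f_v\equiv1$ for $v\notin P$. In each world, its partition function is
$$Z=\sum_{\sigma:F\to\Sigma_i}\ \prod_v\omega(\sigma_v)f_v(\sigma_v)\prod_{e=uv}B_e(\sigma_u,\sigma_v),$$
where $B_e=A_i$ for a present edge and $B_e=1-A_i$ for an absent one. Up to the factor $\Omega_0^{-|F|}$, the probability of $\mathcal O$ is the partition function of a system of level $0$.

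By (3), deleting an unpinned vertex of degree at most one divides $Z$ by a positive constant that is the same in both worlds. We *prune* by repeating this operation as long as possible. A pruned forest has at most $|P|$ vertices of degree at most one. Hence
$$\sum_{\deg v\ge3}(\deg v-2)\le|P|. \tag{4}$$
Set $H=7\Lambda^4$ and $\Phi=|P|+|F|/(32H)$.

*Step 1. Eliminating a level.* Consider a pruned system of level $i\le L-2$ with $Z^{\rm far}>0$. The *coarse classes* of types are $\{i^+\}$, $\{i^-\}$, $\{i^\circ\}$ and $\Sigma_{i+1}$. The *fine classes* are obtained by splitting $\Sigma_{i+1}$ into $\{(i+1)^+\}$, $\{(i+1)^-\}$ and the rest.

Let $B_e'$ be the factor of level $i+1$ for the edge $e$, extended by $1$ when either type lies outside $\Sigma_{i+1}$. Then $B_e=g_eB'_e$, where $g_e\ge0$ depends only on the two fine classes and is the same in both worlds. Moreover, $g_e$ varies by at most $4\beta$ on each pair of coarse classes.

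To check this, suppose first that one type lies outside $\Sigma_{i+1}$. Then $g_e=B_e$, and the only variation comes from the entries $A_i(i^\pm,(i+1)^\pm)=\beta$. If both types lie in $\Sigma_{i+1}$, take $g_e=1$ except at the two modified diagonal entries. There $A_{i+1}=D_{i+2}-\beta\in[\frac14,\frac12]$ in both worlds, so the variation is at most $4\beta$.

Write $g_e=g_e^0+g_e^1$, where $g_e^0$ is the minimum over the pair of coarse classes. Then $0\le g_e^1\le4\beta$. Expand the product over edges, as in the random-cluster representation of Edwards and Sokal (1988), and call an edge *marked* when the term $g_e^1$ is chosen.

The *record* of a term consists of its marks, the coarse classes of all vertices, and the fine classes of the endpoints of marked edges. It determines all factors $f_v$, $g_e^0$ and $g_e^1$ in that term. The sum that remains is the partition function of a system of level $i+1$. This system lives on the forest induced by the vertices of class $\Sigma_{i+1}$. Its pinned vertices are those incident to a marked edge, each with the indicator of its fine class. After pruning, call it $(F',P')$. We obtain
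$$Z=\sum_{\text{records}}a(\text{record})\,Z(F',P'), \tag{5}$$
with coefficients $a\ge0$ that are the same in both worlds.

Normalize the terms of $Z^{\rm far}$ to a probability distribution on types and marks. Probabilities in the next two steps refer to this distribution.

*Step 2. Two local estimates.* Fix a vertex $v$ and condition on the types of all other vertices. Let $\bar f$ be the common value of $f_v$ on $\{i^\circ\}\cup\Sigma_{i+1}$. If $\bar f=0$, both events below have probability zero. Otherwise, the choice $\sigma_v=i^\circ$ has weight at least $\bar f\Lambda^{-1-\deg v}$, because $c_i$ and $1-c_i$ are at least $1/\Lambda$.

The choices $\sigma_v\in\Sigma_{i+1}$ have total weight at most $\bar f\Lambda$. Those with a marked edge at $v$ have total weight at most $\bar f\Lambda\cdot4\beta\deg v$. Consequently,
$$\mathbb P(v\in P')\le16\beta\Lambda^6\le\frac1{96H}\qquad\text{if }\deg v\le4, \tag{6}$$
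$$\mathbb P(\sigma_v\in\Sigma_{i+1}\mid\text{other types})\le(1+\Lambda^{-4})^{-1}\qquad\text{if }\deg v=2. \tag{7}$$

*Step 3. Contraction.* By (4), at most $|P|/3$ vertices have degree at least five. With (6), this gives
$$\mathbb E|P'|\le\frac{|P|}3+\frac{|F|}{96H}. \tag{8}$$

Call a vertex *special* if it lies in $P'$ or its degree in $F$ is not two. By (4), there are at most $2|P|+|P'|$ special vertices, and their degrees sum to at most $4|P|+2|P'|$.

For each vertex of degree two, choose in advance one of the two directions along its chain. If a nonspecial vertex survives in $F'$, so do both its neighbors. Hence every $v\in F'$ is in one of two situations.

- Either $v$ is special, or its chain reaches a special vertex within $H-1$ steps. At most $4H(|P|+|P'|)$ vertices are in this situation.
- The first $H$ vertices of its chain all have degree two and types in $\Sigma_{i+1}$. For a given $v$, successive applications of (7) bound the probability of this by $(1+\Lambda^{-4})^{-H}\le1/8$.

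Thus $\mathbb E|F'|\le4H(|P|+\mathbb E|P'|)+|F|/8$. Combining this with (8),
$$\mathbb E\Phi'\le\frac98\,\mathbb E|P'|+\frac{|P|}8+\frac{|F|}{256H}\le\frac{|P|}2+\frac{|F|}{64H}=\frac\Phi2. \tag{9}$$

*Conclusion.* We claim that every pruned system of level $i\le L-1$ satisfies
$$Z^{\rm near}\ge\big(1-32H\,2^{-(L-1-i)}\Phi\big)Z^{\rm far}.$$
At level $L-1$, either the forest is empty and both partition functions equal one, or $32H\Phi\ge1$ and there is nothing to prove. For lower levels we may assume $Z^{\rm far}>0$, and (5) gives
$$\frac{Z^{\rm near}}{Z^{\rm far}}\ge\mathbb E\,\frac{Z^{\rm near}(F',P')}{Z^{\rm far}(F',P')}.$$
The claim follows by downward induction and (9). At level $0$ we have $\Phi\le2|F|$, and $128H\le\Lambda^6$. ∎

## 6. Drawing the planted graph on the grid

**The host graph.** Let $\mathcal V=\mathbb Z_K^n\times\mathbb Z_K^n$, $N=K^{2n}$ and $\Delta=K^{r-2}-1$. For $1\le j\le\Delta$, draw independent uniformly random tables $F_j,G_j:\mathbb Z_K^n\to\mathbb Z_K^n$, and put $F_0=G_0=0$. Define permutations of $\mathcal V$ by
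$$\pi_j(a,b)=(a',\,b+G_j(a')),\qquad a'=a+F_j(b).$$
For $j\ge1$, the host edge $(j,v)$ has tail $v=(a,b)$ and head $\pi_j(v)$. Its two *entries* are $F_j(b)$ and $G_j(a')$. We run the planted model on this multigraph, with types and edge coins independent of the tables. The additional loops $(0,v)$ are always present and are not counted as host edges.

**Lemma 6.** *Suppose that an algorithm adaptively reads at most $2q$ table entries. The host edges with both entries read form a forest, except with probability $2q(9q)^3K^{-n}$.*

**Proof.** Suppose that they contain a cycle, possibly a loop or a pair of parallel edges. Among the entries of its edges, consider the one read last.

Assume that it is $F_j(b)$, for an edge with tail $(a,b)$. Its value is $a'-a$, and $a'$ is the argument of an entry of $G_j$ read earlier. The cycle has a second edge-end at $(a,b)$. If this is a head, then $a$ is the argument of an entry of some $G_{j'}$ read earlier. If it is a tail, then its index $j'$ differs from $j$, and $a=a''-F_{j'}(b)$. Here $F_{j'}(b)$ and $G_{j'}(a'')$ were both read earlier.

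Assume next that the last entry is $G_j(a')=b'-b$, for an edge with head $(a',b')$. The same argument applies. If the second edge-end is a tail, then $b'$ is an earlier argument. If it is a head, then $j'\ne j$ and $b'=b''+G_{j'}(a')$, with $b''$ an earlier argument.

In every case, a fresh uniform value equals a signed sum of at most three earlier arguments or values. There are at most $(8q+1)^3$ such sums. A union bound over the $2q$ reads concludes the proof. ∎

**Wires.** Write a grid point as $(x,\iota,t)$, with an *address* $x$ of $2n$ digits, a *track* $\iota$ of $r$ digits, and a *time* $t$. Identify addresses with $\mathcal V$, and tracks with $\{0,\dots,\Delta\}\times\mathbb Z_K^2$.

The wire of $(j,v)$, for $j\ge0$ and $v=(a,b)$, uses the track $\iota=(j,\sum_ia_i,\sum_ib_i)$. It starts at $(v,\iota,0)$ and steps to time $1$. At each time $t=1,\dots,2n$, it moves monotonically in the $t$-th address digit until that digit agrees with $\pi_j(v)$, and then steps to time $t+1$. It ends at $(\pi_j(v),\iota,2n+1)$.

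**Lemma 7.** *The wires are disjoint. Given a grid point, one can find the only wire that may contain it by reading the two entries of that wire.*

**Proof.** The track gives $j$ and the two digit sums. At time $0$ the address is $v$, and at time $2n+1$ it is $\pi_j(v)$.

For $1\le t\le n$, the address contains $b$. Reading $F_j(b)$ recovers every digit of $a$ but one, and the digit sum recovers the last. We then read $G_j(a')$.

For $n<t\le2n$, the address contains $a'$. Reading $G_j(a')$ and using the digit sum recovers $b$, and reading $F_j(b)$ recovers $a$. ∎

**The network.** For $v\in\mathcal V$, the *exit* of $v$ is the set of grid points with address $v$ and time $0$. Its *entrance* is the corresponding set at time $2n+1$. The lengths are:

- $0$ for edges inside an exit or an entrance, and for all edges of a wire except the last;
- $1/2$ for the last edge of the wire of a present $(j,v)$;
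- $1$ for all other edges.

Put supply $s^0=1$ at $(v,0,0)$ unless $v$ has type $0^-$. Put $s^0=-1$ at $(v,0,2n+1)$ unless $v$ has type $0^+$. Put $s^0=0$ elsewhere, and let $s$ be $s^0$ minus its mean over the grid. The supplies depend only on the labels.

**Lemma 8.** *Let $M=N/\Omega_0$ and $\theta_0=K^{-d}(N/2-M/4)$. With probability at least $0.99$ in each case, $\mathrm{Upper}\le\theta_0-3\eta$ in the near world and $\mathrm{Lower}\ge\theta_0+3\eta$ in the far world.*

**Proof.** Let $N_+,N_-,N_\circ$ count the vertices of type $0^+$, of type $0^-$ and of decoy type. Their means are $M$, $M$ and $M/100$. Put $I=|N_+-N_-|$, so that $I=\sum_z|s_z-s_z^0|$ and $\mathbb EI\le\sqrt N$. By Chebyshev's inequality, with probability $1-O(1/K)$,
$$N_-\ge0.9M,\qquad N_\circ\le0.1M,\qquad I\le0.1M .$$
Since $\Omega_0\le K^3/20$, we have $0.15MK^{-d}\ge3\eta$. It thus suffices to find a potential of value at least $N/2-0.1M$ in the far world, and a flow of value at most $N/2-0.4M$ in the near world.

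*Far world.* Give the exit and the entrance of $v$ the following values.

| Type of $v$ | Exit | Entrance |
|---|---|---|
| regular, sign $+$ | $1/2$ | $0$ |
| regular, sign $-$ | $0$ | $-1/2$ |
| decoy | $0$ | $0$ |

Give the interior of each wire the value of the exit where it starts, and give all other points the value $0$. No present edge joins regular types of opposite signs, so this is a potential. Each regular vertex contributes $1/2$ to $\sum s^0u$, and each decoy contributes $0$. Hence
$$\sum_zs_zu_z\ge\tfrac12(N-N_\circ)-\tfrac12I\ge N/2-0.1M .$$

*Near world.* Order the regular types as $0^+,1^+,\dots,L^+,L^-,\dots,0^-$. Consecutive types have $A_0=\beta$. Call a host edge *forward* if it is present and the type of its head immediately follows the type of its tail. Put
$$\lambda=\Delta\beta/\Omega_0\ge K^{r-45}\ge K^{12p+10}.$$
Send $1/\lambda$ along the wire of each forward edge, and send $1$ along the wire $(0,v)$ of each decoy $v$. Join these paths to the track $0$ inside the exits and entrances. This gives a flow $\xi$ with at most $\Delta+1$ on each oriented edge. Let $\delta=\sum_z|s_z^0-\operatorname{div}\xi(z)|$.

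For fixed $v$, the points $\pi_1(v),\dots,\pi_\Delta(v)$ are independent and uniform. They are distinct from each other and from $v$, except with probability $(\Delta+1)^2/N$. On this event, and given that $v$ has a regular type other than $0^-$, the number of forward edges leaving $v$ is binomial with mean $\lambda$. The same holds for edges entering $v$, with $0^+$ in place of $0^-$. Therefore
$$\mathbb E(\delta+I)\le2N\lambda^{-1/2}+2(\Delta+1)^3+\sqrt N\le3NK^{-6p-5}.$$
By Markov's inequality, $\delta+I\le NK^{-6p-4}$ with probability $1-O(1/K)$.

Each unit of flow pays $1/2$, and the total amount sent is at most $N-N_-+\delta$. The value of $\xi$ is thus at most
$$\tfrac12(N-N_-+\delta)+K^{6p}(\delta+I)\le N/2-0.45M+2NK^{-4}\le N/2-0.4M. \qquad ∎$$

## Appendix A. Proof of Theorem 2

Apply Theorem 4 to the random network of Section 6, and set $\theta=Jw^p\theta_0$ and $\kappa=2Jw^p\eta$. Lemma 8 gives (a) and (b). Since $\theta_0+2\eta\le K^{-r-1}/2$, we have $\theta+\kappa\le\min(1,\kappa K^3/4)$. The bounds $\theta>\kappa\ge K^{-C}$ follow from the definitions.

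For (c), let the test make $q\le K^{d/15}\le K^{n/5}$ evaluations. Give it all vertex labels for free, so that it knows the supplies. By Theorem 4 and Lemma 7, each evaluation can be answered by reading the two entries and the status of at most one host edge. On the boundaries between cells, both densities are locally equal to the known constant $\zeta$.

Stop the test just before it reads the status of an edge that closes a cycle among the edges it has read. Conditionally on the types and the edge coins, every status it reads is a function of entries already read. By Lemma 6, it is stopped with probability at most $2q(9q)^3K^{-n}$ in either world.

Now fix the tables, the labels and the internal randomness of the test. These have the same joint law in both worlds. The stopped test is a decision tree, and each of its leaves specifies the statuses on a forest with at most $2q$ vertices. Types are independent, so labels outside that forest do not affect the conditional probability of the leaf. By Theorem 5, the probability of each leaf in the near world is at least $1-2q\Lambda^62^{-L}$ times its probability in the far world.

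The two laws of the leaf are therefore within $2q\Lambda^62^{-L}$ in total variation. Since $2^L\ge K^n$, the acceptance probabilities of the original test differ by at most
$$2qK^{18-n}+4q(9q)^3K^{-n}\le0.01. \qquad ∎$$

## Appendix B. Proofs of Theorem 1 and Corollary 3

In all three scenarios, a sample can be generated by rejection with acceptance probability at least $1/4$. An algorithm making $q$ queries can therefore be simulated with $400q$ evaluations, except with probability $0.01$. Suppose that its accuracy is smaller than half the gap between the two worlds. Thresholding its output then gives a test whose acceptance probabilities differ by at least $1/4$, and Theorem 2(c) forces $400q>K^{d/15}$. It remains to construct the inputs and choose $K$. Below, $C_1,C_2,\dots$ are constants.

**(Smooth densities)** Apply Theorem 2 on the unit cube, with its constant $C_1\ge1$ and $K=\lfloor R^{1/(2C_1)}\rfloor$. For $R\ge(md)^{4C_1}$ we have $K\ge d$ and $K^{C_1}m^2\le R$. Dilate the cube by $R$. The relative densities lie in $[1/R,2]$, and their derivatives of order $1\le k\le m$ are bounded by $(K^{C_1}k^2/R)^k\le1$. The gap between the two values of $W_p$ is at least
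$$R\big((\theta+\kappa)^{1/p}-(\theta-\kappa)^{1/p}\big)\ge2R\kappa/p>2 .$$
This gives the bound $R^{cd}$.

**An extra coordinate.** For the other two scenarios, take $(\mu,\nu)$ from Theorem 2 with $p=2$. Let $\vartheta_w=\vartheta(\cdot/w)/w$, and define
$$\tilde\mu=\mu\otimes\vartheta_w(\cdot-\tfrac14),\qquad\tilde\nu=\nu\otimes\vartheta_w(\cdot-\tfrac34).$$
Couple $\mu$ and $\nu$ optimally and translate the last coordinate by $1/2$. Since $\sqrt{1/4+y^2}\le\frac12+y^2$, the event in (a) implies
$$W_1(\tilde\mu,\tilde\nu)\le\tfrac12+\theta-\kappa. \tag{10}$$

Conversely, consider any coupling of $\tilde\mu$ and $\tilde\nu$. The displacement $Z$ of the last coordinate has mean $1/2$ and lies in $[\frac12-w,\frac12+w]$. Let $y$ be the length of the remaining displacement, truncated at $w$. The total displacement has length at least
$$\sqrt{Z^2+y^2}\ge Z+\frac{y^2}{2Z+y}\ge Z+(1-3w)y^2 .$$
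Since $3w(\theta+\kappa)\le3\kappa/4$, the event in (b) implies
$$W_1(\tilde\mu,\tilde\nu)\ge\tfrac12+\theta+\kappa/4. \tag{11}$$

Let $h_0$ be the density of $\tilde\nu-\tilde\mu$ relative to the reference measure in one more dimension. Explicitly,
$$h_0(x,x_0)=\frac{g(x)\,\vartheta_w(x_0-\frac34)-f(x)\,\vartheta_w(x_0-\frac14)}{\varphi(x_0)}.$$
If $K\ge md$, its derivatives of orders $0,\dots,m$ have operator norm at most $K^{C_2m}$. Set $a=K^{-C_2m-1}$ and $h=ah_0$. Then $h$ has mean zero, and its derivatives of these orders have operator norm at most $1/d$. A query to $h$ is answered by one query to $(f,g)$.

**(Log-concave measures)** Perform this construction with the Gaussian reference, starting in dimension $d-1$. Writing $\gamma$ for the Gaussian on $\mathbb R^d$, duality gives
$$W_1\big(\gamma,(1+h)\gamma\big)=a\,W_1(\tilde\mu,\tilde\nu).$$
By (10) and (11), the gap between the two worlds is at least $a\kappa>2K^{-C_3m}$. Choose $K=\lfloor\varepsilon^{-1/(C_3m)}\rfloor$, which is at least $md$ when $C$ is large enough. The resulting bound is $\varepsilon^{-cd/m}$.

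**(Convex bodies)** Perform the construction with the uniform reference and $m=2$, starting in dimension $d-2$. Then $h$ is defined on $[0,1]^{d-1}$. Put $\sigma=\kappa/(8d)$ and
$$\phi_0(x)=1-\sigma|x|^2,\qquad\phi_1(x)=\phi_0(x)+\sigma h(x).$$
Both functions are concave and lie within $\sigma d$ of $1$. The bodies
$$\{(x,y):x\in[0,1]^{d-1},\ 0\le y\le\phi_i(x)\},\qquad i=0,1,$$
are therefore convex and satisfy the required inclusions. They have the same known volume $v\le1$. A membership query is answered by evaluating $h$.

The difference of their uniform measures is supported in the slab $|y-1|\le\sigma d$. Its total variation mass is at most $2\sigma a/v$, and its $x$-marginal is $\sigma a(\tilde\nu-\tilde\mu)/v$. Projecting it onto the hyperplane $y=1$ changes its Kantorovich–Rubinstein norm by at most $2\sigma^2ad/v$. The distance between the bodies thus differs from $(\sigma a/v)\,W_1(\tilde\mu,\tilde\nu)$ by at most $\sigma a\kappa/(4v)$.

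By (10) and (11), the gap is at least $\sigma a\kappa/2>2K^{-C_4}$. Choosing $K=\lfloor\varepsilon^{-1/C_4}\rfloor$ gives the bound $\varepsilon^{-cd}$. ∎

**Proof of Corollary 3.** Projecting $Y$ onto the cube does not increase its error. By the triangle inequality, $(\mathbb E|Y-X|^2)^{1/2}$ is within $1/2$ of $W_2(\mu,\nu)$.

Run the procedure on $\lceil R^6\rceil$ independent samples. Since $|Y-X|^2\le dR^2$, Chebyshev's inequality shows that the empirical mean of $|Y-X|^2$ is within $1/4$ of its expectation with probability at least $2/3$. Its square root then estimates $W_2$ within $1$.

If the procedure uses $q$ queries, Theorem 1 gives $\lceil R^6\rceil(q+1)\ge R^{cd}$. Increasing $d_0$ if necessary, we obtain $q\ge R^{cd/2}$. ∎
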